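# A short proof of strict 𝔸¹-invariance over one-dimensional bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Druzhinin, Kolderup and Østvær proved that, over a one-dimensional base, Nisnevich sheafification preserves the $\mathbb A^1$-invariance of framed sheaves for the trivial fiber topology. Their proof is a reduction to the corresponding theorem over fields. We give a short direct proof. It does not use the field case, so it also reproves that case, for every field and with integral coefficients.

## 1. Introduction

### The theorem

Let $B$ be a noetherian scheme of Krull dimension at most one. We assume nothing about its singularities or residue fields. Let $\mathrm{Sm}_B$ be the category of smooth separated $B$-schemes of finite type.

A *tf-square* is a cartesian square in $\mathrm{Sm}_B$ of the form

$$\begin{array}{ccc} X'\times_B(B-D)&\longrightarrow&X'\\ \downarrow&&\downarrow\\ X\times_B(B-D)&\longrightarrow&X,\end{array}$$

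where $D\subset B$ is closed and $X'\to X$ is affine, étale, and an isomorphism over $D$. These squares generate the *trivial fiber topology* tf of [DKØ].

A *framed presheaf* is a presheaf of spectra, or of abelian groups, on Voevodsky's category $\mathrm{Fr}_+(B)$. We always require it to be radditive and quasi-stable (see §2). Put $\Omega_{\mathbb G_m}P(X)=\operatorname{fib}(P(\mathbb G_m\times X)\to P(1\times X))$.

**Theorem.** *Let $F$ be a framed presheaf of spectra such that $L_{\rm tf}F$ is $\mathbb A^1$-invariant. Then:*

1. *$L_{\rm Nis}F$ is framed and $\mathbb A^1$-invariant.*
2. *The map $L_{\rm Nis}\Omega_{\mathbb G_m}L_{\rm tf}F\to\Omega_{\mathbb G_m}L_{\rm Nis}F$ is an equivalence.*

Part (1) is [DKØ, Theorems 2.3 and 11.2]. For Eilenberg–MacLane spectra it gives [DKØ, Theorem 1.18]:

**Corollary A.** *Let $M$ be a framed presheaf of abelian groups. If all $H^i_{\rm tf}(-,M_{\rm tf})$ are $\mathbb A^1$-invariant, then all $H^i_{\rm Nis}(-,M_{\rm Nis})$ are $\mathbb A^1$-invariant.*

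Part (2) gives the stable form [DKØ, Theorems 1.9(1) and 1.13(1)]. We form all localizations in spectra.

**Corollary B.** *The stable motivic localization of a $\mathbb G_m$-prespectrum $\mathbf F$ of framed presheaves of spectra is $L_{\rm Nis}L_{\mathbb G_m}L_{\mathbb A^1}L_{\rm tf}\mathbf F$. The functor $\mathbf{SH}^{\rm fr}_{\mathbb A^1,\rm tf}(B)\to\mathbf{SH}(B)$ does not change bigraded homotopy groups on essentially smooth henselian local schemes.*

### Previous work

Over a field the tf-topology is trivial, and Corollary A is the strict homotopy invariance theorem. Voevodsky proved it for presheaves with transfers over perfect fields [V1]. The framed version over perfect fields is due to Garkusha and Panin [GP], with complements in [DP, DK, EHKSY]. Bachmann and Elmanto give another account [BE].

Over imperfect fields, Suslin [Su] and Garkusha [G] prove the two versions after inverting the characteristic. The integral statement is the subject of Druzhinin's preprint [D], which uses compactified framed correspondences.

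The proof in [DKØ] takes the integral theorem over all fields as input. It adds a localization theorem, a rigidity theorem for henselizations along a closed fibre, and a moving lemma on generic fibres. The sequel [DKØ2] states an extension to higher-dimensional bases, again starting from the field case. I know of no shorter proof than that of [DKØ].

### What is new

The statements above are known. The contribution is the proof, which uses neither the field case, nor rigidity, nor the moving lemma. It has two parts.

* Excision on $\mathbb A^1_Y$ along a subscheme finite over $Y$ is proved by explicit formulas (§3). This is the only purpose for which transfers are needed.
* One then inducts on the cohomological degree (§4). In the first degree where $\mathbb A^1$-invariance could fail, its failure is a Nisnevich *sheaf*. With excision, this shows that classes on $\mathbb A^1_Y$ with support finite over $Y$ are constant, for *every* $Y$. That weak invariance is all that the Quillen–Gabber argument needs to reduce to the generic points of fibres.

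Several ideas are borrowed. Excision by correspondences on curves and induction on the degree go back to [V1]; for the framed setting see [GP, DP, BE]. Classes with support finite over the base were singled out in [D]. The last step adapts the argument of Quillen and Gabber [Q, CHK]; for its relative forms see [GL, SS, BK]. Lemma 1 follows Voevodsky [V3]; compare [DKØ, Appendix C].

## 2. Preliminaries

For a presheaf of spectra $P$, write $P^n(X)=\pi_{-n}P(X)$ and $P_Z(X)=\operatorname{fib}(P(X)\to P(X-Z))$. We call $P$ *bounded above* if $P^n=0$ for $n\ll0$.

An *essentially smooth* scheme is a cofiltered limit of objects of $\mathrm{Sm}_B$ along affine étale maps. Presheaves extend to such schemes by filtered colimits. Statements involving finitely presented data pass to these limits, and we use this without comment. All schemes on which presheaves are evaluated in §§3–4 are essentially smooth and noetherian.

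We use the following standard facts, with $\tau\in\{\mathrm{tf},\mathrm{Nis}\}$. See [V2], [AHW, §3.2] and [CM, §3].

* **(S1)** A presheaf is a $\tau$-sheaf if and only if it vanishes on $\emptyset$ and sends $\tau$-squares to pullbacks. Every $\tau$-covering is refined by one obtained by iterating squares. Sheafification preserves boundedness above.
* **(S2)** $L_{\rm Nis}P=0$ if and only if $P$ vanishes on all henselizations $X^h_x$ with $X\in\mathrm{Sm}_B$. In that case $P$ vanishes on all essentially smooth henselian local schemes.
* **(S3)** If $P$ has $m$-connective values, then $(L_{\rm Nis}P)(X)$ is $(m-\dim X)$-connective.

By (S1), $\tau$-sheaves of spectra are closed under colimits of presheaves.

### Framed correspondences

A framed correspondence $c\colon T\to X$ of level $n$ consists of:

* an étale map $V\to\mathbb A^n_T$;
* equations $\varphi_1,\dots,\varphi_n$ on $V$, whose zero scheme $S$, the *support*, is finite over $T$ and embeds in $\mathbb A^n_T$;
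* a map $g\colon V\to X$.

These data are taken up to étale refinement of $V$ around $S$. They are the morphisms of $\mathrm{Fr}_+(B)$, with all correspondences of empty support identified. Maps of schemes have level zero.

Let $\sigma\colon X\to X$ be given by $V=\mathbb A^1_X$, the coordinate function and the projection. It commutes with maps of schemes. A presheaf is *quasi-stable* if it inverts $\sigma$, and *radditive* if it takes finite disjoint unions to products.

**Lemma 1.** *If $F$ is framed, then $F\to L_\tau F$ underlies a map of framed presheaves.*

*Proof.* Call an étale map $p\colon X'\to X$ in $\mathrm{Sm}_B$ a *cover* if it generates a $\tau$-covering sieve. The factorizations of a correspondence $c\colon T\to X$ through $p$ correspond bijectively to the lifts of $g|_S$ to $X'$: given a lift, replace $V$ by $V\times_XX'$.

Such a lift exists after passing to a cover of $T$. For the Nisnevich topology, this holds because a finite scheme over a henselian local scheme is a disjoint union of henselian local schemes. For the tf-topology it suffices, by induction, to treat one tf-square, with étale side $X'\to X$. Over $T\times_B(B-D)$, the map $g$ lands in the open part of the square. The map $S\to T$ is finite and flat, being a relative complete intersection. The Weil restriction of $S\times_XX'$ along it is affine and étale over $T$, is an isomorphism over $D$, and carries a lift to $X'$. These two schemes cover $T$.

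Hence the sieves of $\mathrm{Fr}_+(B)$ that contain a cover form a Grothendieck topology. By the bijection above, $\mathrm{Fr}_+(T,-)$ preserves the Čech nerve $\check C(p)$. So the plus construction for this topology is
$$F^+(X)=\operatorname*{colim}_{p}\ \operatorname{Tot}F(\check C(p)).$$
This preserves radditivity, since a cover of $X\sqcup Y$ is a pair of covers. For radditive $F$ it is also the $\tau$-plus construction on $\mathrm{Sm}_B$, since a finite covering family can be replaced by its disjoint union.

Sheafification is a transfinite iteration of the plus construction [L, §6.2.2]. Thus the sheafification of $F$ on $\mathrm{Fr}_+(B)$ is radditive and restricts to $L_\tau F$. On it, $\sigma$ acts by $L_\tau(\sigma^*)$, which is an equivalence. ∎

Let $Z\subset X$ and $Z'\subset T$ be closed. A correspondence $c\colon T\to X$ is a *correspondence of pairs* if every point of $S$ that maps into $Z$ lies over $Z'$. It then restricts to $T-Z'\to X-Z$, and so induces $c^*\colon P^*_Z(X)\to P^*_{Z'}(T)$ for every framed $P$. A *homotopy of pairs* is such a correspondence with source $(T\times\mathbb A^1,Z'\times\mathbb A^1)$. If $P$ is $\mathbb A^1$-invariant, its two ends induce the same map. The homotopy parameter is always $\lambda$.

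**Lemma 2.** *Let $P$ be framed and $\mathbb A^1$-invariant, and let $c$ be a correspondence of pairs of level $n$.*

* *(a) The map $c^*$ is additive for disjoint decompositions of $S$. It is zero if $g(S)$ misses $Z$.*
* *(b) If $S\to T$ is an isomorphism and the Jacobian of $\varphi$ along $S$ is lower unitriangular, then $c^*=(\sigma^*)^n(g|_S)^*$.*

*Proof.* (a) If $S=S_1\sqcup S_2$, then $c$ factors through the fold map $X\sqcup X\to X$. By radditivity, the fold map acts as the sum of the two level-zero correspondences supported on the two summands. If $g(S)$ misses $Z$, then $c$ factors through the pair $(X-Z,\emptyset)$.

(b) Let $x$ be the coordinates of $\mathbb A^n_T$, and let $S$ be given by $x=a$. We apply three homotopies.

1. Translation by $-\lambda a$ moves $S$ to the zero section.
2. The equations $(1-\lambda)\varphi+\lambda x$ deform $\varphi$ to $x$. Their Jacobian is invertible along the zero section, so they cut it out in a neighbourhood.
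3. Pulling back $(V,g)$ along $x\mapsto\lambda x$, and keeping the equations $x$, deforms $g$ to $g|_S$.

None of these changes $g|_S$, so all are homotopies of pairs. ∎

## 3. Excision on the affine line

Let $Y$ be affine, let $f\in\mathcal O(Y)[t]$ be monic, and put $Z=V(f)\subset\mathbb A^1_Y$. A *neighbourhood* of $Z$ is a separated étale map of finite type $e\colon W\to\mathbb A^1_Y$ that is an isomorphism over $Z$. We regard $Z$ as a subscheme of $W$ and $t$ as a function on $W$. Call $W$ *good* if it admits a finite $Y$-morphism to $\mathbb A^1_Y$.

**Lemma 3.** *Every neighbourhood of $Z$ has an open subscheme that is a good neighbourhood.*

*Proof.* By Zariski's main theorem, $W$ is open in a scheme $\overline W$ finite over $\mathbb P^1_Y$. The scheme $Z$ is finite over $Y$, so it is closed in $\overline W$, and it is a Cartier divisor there. Let $I$ be the ideal of $\overline W-W$. There are exact sequences
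$$0\to I((m-1)Z)\to I(mZ)\to\mathcal O_Z\to0 .$$
Since $Z$ is affine, the maps $H^1(I((m-1)Z))\to H^1(I(mZ))$ are surjective. These are noetherian $\mathcal O(Y)$-modules, so the maps are eventually bijective. Hence some $I(mZ)$ with $m>0$ has a section $q$ with no zero on $Z$.

Together with the canonical section of $\mathcal O(mZ)$, the section $q$ defines a proper map $\overline W\to\mathbb P^1_Y$. The preimage of $\mathbb A^1_Y$ is $W'=\{q\ne0\}$, and $Z\subset W'\subset W$. The map $W'\to\mathbb A^1_Y$ is proper and quasi-affine, hence finite. ∎

Suppose $Y$ is henselian local. Then each component of $Z$ is henselian local, so it lifts to any étale neighbourhood of its closed point. The limit of the good neighbourhoods is therefore
$$W^h=\coprod_{z\in Z\text{ closed}}(\mathbb A^1_Y)^h_z. \tag{1}$$

**Proposition 4.** *If $P$ is framed and $\mathbb A^1$-invariant and $W$ is good, then $e^*\colon P_Z(\mathbb A^1_Y)\to P_Z(W)$ is an equivalence.*

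*Proof.* We may assume $Y\in\mathrm{Sm}_B$ and $\deg f>0$. We argue on homotopy groups.

*Correspondences from functions.* Choose a closed embedding $(t,u)\colon W\to\mathbb A^1_Y\times\mathbb A^m$, and let $z$ be the coordinates of $\mathbb A^m$. Let $T\in\mathrm{Sm}_B$ be affine, with a map to $Y$. Suppose that $h\in\mathcal O(T\times_YW)$ has zero scheme finite over $T$. Then $h$ defines a correspondence $\langle h\rangle\colon T\to W$ of level $m+1$. Its étale neighbourhood is $T\times_YW\times\mathbb A^m\to\mathbb A^{1+m}_T$, its equations are $(h,z-u)$, and its map to $W$ is the projection.

Choose a finite $Y$-map $\phi\colon W\to\mathbb A^1_Y$. After composing with a monic polynomial that kills $\phi|_Z$, we have $\phi|_Z=0$. We use the following criterion.

> Given $h\in\mathcal O(T\times_YW)$, the zero scheme of $p(\phi)+h$ is finite over $T$ for every monic $p\in\mathcal O(T)[x]$ of sufficiently large degree.

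Indeed, $h$ satisfies a monic equation with coefficients $a_i(\phi)$, where $a_i\in\mathcal O(T)[x]$. If $\deg p$ exceeds every $\deg a_i$, substituting $h=-p(\phi)$ gives a monic equation for $\phi$ on the zero scheme.

*Surjectivity.* We write $t',\phi'$ for functions on the source. For $N\gg0$, put
$$r=\langle\phi^{N+2}+t-t'\rangle\colon\ \mathbb A^1_Y\to W,$$
$$H=\langle\phi^N(\phi-\lambda\phi')^2+t-t'\rangle\colon\ W\times\mathbb A^1\to W .$$
At a point of either support that maps into $Z$, we have $\phi=0$ and hence $t'=t$. So both are correspondences of pairs. Clearly $H_0=r\circ e$.

Near the diagonal $\Delta\subset W\times_YW$, the ideal of $\Delta$ is generated by $t-t'$ and contains $\phi-\phi'$. So the function defining $H_1$ is there $t-t'$ times a function equal to $1$ on $\Delta$. The support of $H_1$ is therefore $\Delta\sqcup R$ for some $R$.

A point of this support that maps into $Z$ lies on $\Delta$, because $t'=t$ there and $e$ is an isomorphism over $Z$. So $R$ contributes zero by Lemma 2(a). Lemma 2(b) applies to $\Delta$, and gives
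$$e^*r^*=(\sigma^*)^{m+1}. \tag{2}$$
Thus $e^*$ is surjective.

*Injectivity when $e$ is an open immersion.* Choose a polynomial $q\equiv1 \pmod f$ that vanishes on $\mathbb A^1_Y-W$. For $N\gg0$, the monic polynomial
$$f^N+(1-\lambda+\lambda q)(t-t')$$
defines a level-one homotopy of pairs from $\mathbb A^1_Y$ to $\mathbb A^1_Y$. At $\lambda=0$ it acts as $\sigma^*$, by (2) for the identity neighbourhood with $\phi=f$ and $m=0$. At $\lambda=1$ it factors through $W$, since $f$ and $q$ have no common zero. So $e^*$ is injective.

*Injectivity in general.* We deform $W$ to an open neighbourhood. Subtracting polynomials in $t$ from $u$, we may assume $u|_Z=0$. Let $J$ be the ideal of $W$ in $\mathbb A^1_Y\times\mathbb A^m$. Since $e$ is étale, $J/J^2\cong\bigoplus_i\mathcal O_W\,dz_i$. Choose $\psi_i\in J$ mapping to $dz_i$. By Nakayama's lemma, $V(\psi)=W\sqcup W''$ for some $W''$.

Consider the scheme
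$$\{\lambda\psi+(1-\lambda)z=0\}\subset\mathbb A^1_{Y\times\mathbb A^1}\times\mathbb A^m .$$
It contains $Z\times\mathbb A^1\times0$, along which its Jacobian in $z$ is the identity. Take its étale locus over $\mathbb A^1_{Y\times\mathbb A^1}$. Remove the rest of the preimage of $Z\times\mathbb A^1$, remove $W''$ from the fibre $\lambda=1$, and apply Lemma 3. The result is a good neighbourhood $\tilde e\colon\mathcal W\to\mathbb A^1_{Y\times\mathbb A^1}$ of $Z\times\mathbb A^1$. Its fibre $e_0$ at $\lambda=0$ is an open immersion, and its fibre $e_1$ at $\lambda=1$ factors through $e$.

Form the correspondence $\tilde r$ for $\mathcal W$ as above, with fibres $r_0,r_1$. Then $\tilde e\circ\tilde r$ gives a homotopy of pairs, so $r_0^*e_0^*=r_1^*e_1^*$. By the previous case and (2), both $e_0^*$ and $r_0^*$ are bijective. Hence $e_1^*$ is injective, and so is $e^*$. ∎

The next lemma replaces Gabber's presentation lemma. It is easy because the base change to $U$ makes the point rational.

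**Lemma 5.** *Let $X\in\mathrm{Sm}_B$, let $x\in X$ lie over $b\in B$, and put $U=X^h_x$. Let $\xi$ be the generic point of the component of $X_b$ through $x$. Let $D\subset X$ be closed, with $x\in D$ and $\xi\notin D$. Then there exist*

* *a monic $f\in\mathcal O(U)[t]$ with $f(1)$ a unit,*
* *a good neighbourhood $W$ of $V(f)$, with a lift $s\colon U\to W$ of the zero section,*
* *a map $v\colon W\to X$,*

*such that $v\circ s$ is the canonical map and $v^{-1}(D)\subset V(f)$.*

*Proof.* Shrink $X$ so that it is affine, $X_b$ is irreducible, and there is an étale map $X\to\mathbb A^d_B$. The image of $D_b$ lies in a hypersurface of $\mathbb A^d_{k(b)}$. After Nagata's substitution $t_i\mapsto t_i+t_1^{n_i}$ for $i\ge2$, this hypersurface is finite over $\mathbb A^{d-1}_{k(b)}$. The substitution is an automorphism of $\mathbb A^d_B$. So we may assume that $D\to\mathbb A^{d-1}_B$ is quasi-finite at $x$.

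Put $W=U\times_{\mathbb A^{d-1}_B}X$, with projection $v$ and diagonal section $s$. It is étale over $\mathbb A^1_U$. Translate $t$ so that $s$ lifts the zero section, and put $w=s(x)$. We shall shrink $W$ around $w$. This never affects $s$, because $U$ is local.

The scheme $v^{-1}(D)$ is quasi-finite at $w$ over the henselian scheme $U$. After shrinking $W$, it is finite over $U$ and local with closed point $w$. Since $t(w)=0$, Hensel's lemma gives a monic $f$ that vanishes on $v^{-1}(D)$ and reduces to a power of $t$. In particular $f(1)$ is a unit.

The henselian local scheme $V(f)\subset\mathbb A^1_U$ lifts to $W$ through $w$. Remove the rest of its preimage and apply Lemma 3. ∎

## 4. The induction

By Lemma 1 we may replace $F$ by $L_{\rm tf}F$. So let $F$ be an $\mathbb A^1$-invariant framed tf-sheaf, and put
$$G=L_{\rm Nis}F,\qquad C=\operatorname{cofib}(F\to G).$$
Then $G$ and $C$ are framed tf-sheaves, and $C$ vanishes on henselian local schemes.

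Excision for good neighbourhoods holds for $F$ by Proposition 4, and for $G$ by Nisnevich descent. So it holds for $C$, which gives a long exact sequence
$$C^{n-1}(\mathbb A^1_Y-Z)\oplus C^{n-1}(W)\to C^{n-1}(W-Z)\to C^n(\mathbb A^1_Y)\to C^n(\mathbb A^1_Y-Z)\oplus C^n(W)\to\cdots \tag{3}$$

Let $E$ denote either $\mathbb A^1$ or $\mathbb G_m$. Call a local scheme $R$ *fibre-generic* if its closed point is the only point of its fibre over $B$. Such an $R$ has dimension at most one. Within this section, tf-descent and the dimension of $B$ are used only in the next lemma.

**Lemma 6.**

* *(a) If $\dim K=0$, then $C$ vanishes on $K$ and on every open subscheme of $\mathbb A^1_K$.*
* *(b) If $R$ is fibre-generic, then $C(R)=0$ and $C(E\times R)\simeq C(E\times R^h)$.*
* *(c) If $Y$ is fibre-generic and henselian, then each class in $C^n(E\times Y)$ vanishes off $V(f)$, for some monic $f$ with $V(f)\subset E\times Y$.*

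*Proof.* (a) The scheme $K$ is a finite disjoint union of henselian local schemes. So $C(K)=0$, and we may assume $K$ is local. Every nonempty open of $\mathbb A^1_K$ has the form $\mathbb A^1_K-Z$ with $Z=V(f)$ and $f$ monic.

By excision and (1), $C_Z(\mathbb A^1_K)=C_Z(W^h)$. This is zero, since $C(W^h)=0$ and $W^h-Z$ is zero-dimensional. So all restriction maps between nonempty opens are equivalences. Their colimit is the value of $C$ on a zero-dimensional scheme, which is zero.

(b) We may assume $\dim R=1$. The closed point of $R$ then lies over a closed point $b\in B$. The square formed by $R$, $R^h$ and their punctured spectra is a limit of tf-squares for $D=\{b\}$. So is its product with $E$. In both squares, $C$ vanishes on the two open corners by (a). Finally $C(R^h)=0$.

(c) By (a), we may assume $\dim Y=1$. The localization of $E\times Y$ at the generic point of its closed fibre is fibre-generic. By (b), the class vanishes off $V(h)$ for some polynomial $h$ with nonzero reduction.

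By Hensel's lemma [St, Tag 04GG], we can write $h=fu$, where $f$ is monic, $V(f)\subset E\times Y$, and $u$ has no zero on the closed fibre of $E\times Y$. Put $O=E\times Y-V(f)$. The inclusion $O-V(u)\to O$ is affine and is an isomorphism on closed fibres, so it defines a tf-square. By (a), $C$ vanishes on the two open corners. Hence $C(O)\simeq C(O-V(u))$, and the class vanishes on $O$. ∎

**Proposition 7.** *Suppose that $C^i$ is $\mathbb A^1$-invariant for all $i<n$. Then $C^n(E\times X^h_x)=0$ for all $X\in\mathrm{Sm}_B$ and $x\in X$, and $C^n$ is $\mathbb A^1$-invariant.*

*Proof.* For affine $Y$, call a class in $C^n(\mathbb A^1_Y)$ *finitely supported* if it vanishes off $V(f)$ for some monic $f$.

**Step 1. If $Y$ is henselian local, finitely supported classes are zero.**

The abelian presheaf $C^{n-1}$ is framed and $\mathbb A^1$-invariant. Apply Proposition 4 to its Eilenberg–MacLane spectrum. A homotopy pullback square of discrete spectra gives a short exact sequence, so the first map in (3) is surjective. Hence
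$$C^n(\mathbb A^1_Y)\to C^n(\mathbb A^1_Y-Z)\oplus C^n(W)$$
is injective. In the colimit over $W$, the last summand vanishes by (1).

**Step 2. For every affine $Y$, finitely supported classes are pulled back from $Y$.**

We may assume $Y\in\mathrm{Sm}_B$. Define
$$Q(T)=\operatorname{cofib}\big(G(T)\to G(\mathbb A^1_T)\big).$$
This is a Nisnevich sheaf of spectra. Since $F$ is $\mathbb A^1$-invariant, $Q(T)$ is also the cofibre of $C(T)\to C(\mathbb A^1_T)$. The zero section gives splittings
$$C^i(\mathbb A^1_T)=C^i(T)\oplus Q^i(T).$$
By hypothesis, $Q^i=0$ for $i<n$. So $Q^n$ is the top homotopy presheaf of a sheaf of spectra, and is therefore a Nisnevich sheaf of abelian groups.

By Step 1, the image of a finitely supported class in $Q^n(Y)$ vanishes on every $Y^h_y$. Hence that image is zero.

**Step 3. If $R$ is fibre-generic, then $C^n(E\times R)=0$.**

By Lemma 6(b), we may assume $R$ is henselian. By Lemma 6(c), a given class vanishes off some $V(f)\subset E\times R$. The neighbourhood $E\times R$ of $V(f)$ is good, by the function $t$ or $t+t^{-1}$. So by (3) the class extends to a finitely supported class on $\mathbb A^1_R$. This is zero by Step 1.

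**Step 4. If $U=X^h_x$, then $C^n(E\times U)=0$.**

After replacing $X$ by an étale neighbourhood of $x$, a given class comes from some $a\in C^n(E\times X)$. Let $\xi$ be as in Lemma 5. By Step 3 for $R=\operatorname{Spec}\mathcal O_{X,\xi}$, the class $a$ vanishes on $E\times(X-D)$ for some closed $D$ with $\xi\notin D$. If $x\notin D$, we are done. Otherwise take $f,W,s,v$ from Lemma 5.

Put $Y=E\times U$. Then $E\times W$ is a good neighbourhood of $V(f)\subset\mathbb A^1_Y$, and $v^*a$ vanishes off $V(f)$. By (3), $v^*a$ is the restriction of a class $a'\in C^n(\mathbb A^1_Y)$ that vanishes off $V(f)$. By Step 2, $a'$ is pulled back from $Y$. Therefore
$$a|_{E\times U}=s^*v^*a=a'|_{t=0}=a'|_{t=1}=0,$$
where the last equality holds because $f(1)$ is a unit.

Finally, take $E=\mathbb A^1$. By Step 4, the sheaf $Q^n$ has zero stalks. So $Q^n=0$, which says that $C^n$ is $\mathbb A^1$-invariant. ∎

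**Proof of the Theorem when $F$ is bounded above.** Here $C^i=0$ for $i\ll0$. By induction, Proposition 7 applies for every $n$. So $C$ is $\mathbb A^1$-invariant, and hence so is $G$. This is part (1).

The case $E=\mathbb G_m$ shows that $\Omega_{\mathbb G_m}C$ vanishes on all $X^h_x$. Since $\Omega_{\mathbb G_m}G$ is a Nisnevich sheaf, (S2) gives part (2). ∎

This already proves Corollary A. The Eilenberg–MacLane presheaf $HM$ is bounded above, and $(L_\tau HM)^i=H^i_\tau(-,M_\tau)$.

## 5. Unbounded spectra and stabilization

**Proof of the Theorem in general.** Again let $F$ be an $\mathbb A^1$-invariant framed tf-sheaf. It suffices to prove that $L_{\rm Nis}F$ is $\mathbb A^1$-invariant, since Proposition 7 then gives part (2) as before.

For $b\in B$, define an $\mathbb A^1$-invariant framed presheaf by
$$F_b(X)=\begin{cases}F(X\times_B\operatorname{Spec}\mathcal O_{B,b})&\text{if $b$ is a generic point},\\ \operatorname{fib}(F(X)\to F(X-X_b))&\text{otherwise}.\end{cases}$$
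It inverts every affine étale map that is an isomorphism over $b$. In the first case this holds because $\mathcal O_{B,b}$ is artinian, and in the second by tf-descent.

Open immersions into a noetherian scheme of dimension at most one are affine. So $F_b$ is unchanged by restriction to an open neighbourhood of $b$. Removing non-generic points one at a time and passing to the colimit gives a fibre sequence
$$\bigoplus_{b\text{ not generic}}F_b\to F\to\bigoplus_{b\text{ generic}}F_b .$$
Since $L_{\rm Nis}$ preserves fibre sequences and sums, it suffices to treat each $F_b$.

In any tf-square, $F_b$ inverts two parallel sides. The same is then true of each sectionwise truncation $\tau_{\le m}F_b$. This truncation is therefore an $\mathbb A^1$-invariant framed tf-sheaf that is bounded above, and §4 applies to it. By (S3), for fixed $i$ and $X$ the map
$$(L_{\rm Nis}F_b)^i(X)\to(L_{\rm Nis}\tau_{\le m}F_b)^i(X)$$
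is bijective for $m\gg0$. Hence $L_{\rm Nis}F_b$ is $\mathbb A^1$-invariant. ∎

**Proof of Corollary B.** Recall that $L_{\mathbb A^1}P=|P(\Delta^\bullet\times-)|$ and $(L_{\mathbb G_m}\mathbf P)_l=\operatorname{colim}_j\Omega^j_{\mathbb G_m}P_{l+j}$. By (S1), $L_{\mathbb A^1}$ and $\Omega_{\mathbb G_m}$ preserve framed tf-sheaves. So the Theorem applies to $P_l=L_{\mathbb A^1}L_{\rm tf}F_l$ and to its $\mathbb G_m$-loops.

By part (1), $L_{\rm Nis}P_l$ is the motivic localization of $F_l$. By part (2), the stable motivic localization of $\mathbf F$ has terms
$$\operatorname*{colim}_j\ \Omega^j_{\mathbb G_m}L_{\rm Nis}P_{l+j}\ \simeq\ L_{\rm Nis}\operatorname*{colim}_j\ \Omega^j_{\mathbb G_m}P_{l+j}.$$
This is the first assertion.

An object of $\mathbf{SH}^{\rm fr}_{\mathbb A^1,\rm tf}(B)$ is an $\Omega_{\mathbb G_m}$-spectrum of $\mathbb A^1$-invariant radditive tf-sheaves with tangentially framed transfers. Its terms restrict to framed presheaves in our sense. Nisnevich sheafification commutes with forgetting these transfers [EHKSY, Proposition 3.2.14]. By the Theorem, its termwise sheafification is an $\Omega_{\mathbb G_m}$-spectrum of $\mathbb A^1$-invariant Nisnevich sheaves. This is therefore its image in $\mathbf{SH}^{\rm fr}_{\mathbb A^1,\rm Nis}(B)$, which the forgetful functor identifies with $\mathbf{SH}(B)$ [H]. Sheafification does not change values on henselian local schemes. ∎

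**The connectivity bound.** The remaining part of [DKØ, Theorem 1.9] says that $L_{\mathbb G_m}L_{\mathbb A^1}L_{\rm tf}$ lowers sectionwise connectivity by at most $\dim B$. This holds for noetherian $B$ of any finite dimension and is independent of strict invariance. We include the standard argument.

The functors $L_{\mathbb A^1}$ and $L_{\mathbb G_m}$ are built from colimits and retracts of evaluations, so they preserve connectivity. Let $F$ be connective and put $P=L_{\rm tf}F$. We claim that $P(T)$ is $(-p)$-connective whenever $T$ is essentially smooth and lies over points of codimension at most $p$.

For $b$ in the image of $T$, let $T^h_b$ be the limit of the affine étale maps to $T\times_B\operatorname{Spec}\mathcal O_{B,b}$ that are isomorphisms over $b$. By noetherian induction on supports in $B$ and tf-descent, $P(T)$ is built by extensions and filtered colimits from the spectra
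$$\operatorname{fib}\big(P(T^h_b)\to P(T^h_b-T_b)\big).$$
Every tf-covering splits over $T^h_b$, so $P(T^h_b)=F(T^h_b)$ is connective. The scheme $T^h_b-T_b$ lies over points of codimension less than $p$. The claim follows by induction on $p$.

**Remark on the noetherian hypothesis.** The base in [DKØ] is called noetherian in §1.6 and in the footnote to §1.5, although the list of conventions there says only quasi-compact and quasi-separated. We follow the first reading and claim nothing for non-noetherian bases.

The argument of [DKØ] needs this hypothesis too. Its generic fibre theorem (§7) implies $\operatorname{Pic}((X^h_x)_\eta)=0$, where $\eta$ is the generic point of $B$. Let $J$ be an elliptic curve over an algebraically closed field $k$, and put $L=k(J)$. Let $B$ be the spectrum of the one-dimensional non-noetherian domain $k+\pi L[[\pi]]$, and take $X=J\times_kB$. For any étale $X'\to X$ with nonempty connected closed fibre $J'$, the map
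$$\operatorname{Pic}(X'_\eta)=\operatorname{Pic}(X'\times_B\operatorname{Spec}L[[\pi]])\to\operatorname{Pic}(J'_L)$$
sends the class of the diagonal of $J$ to that of the graph of $J'\to J$. This class is nonzero because $J'\to J$ is nonconstant. So the generic fibre theorem fails for this $B$.
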